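\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{obs}{Observation}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{The minimal singular set of a confined unstretchable manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let the unit ball $D^m$ be mapped into a ball of radius $r<1/2$ in $\R^d$, $m<d<2m$, smoothly and isometrically outside a closed set $\Sigma$. Venkataramani, Witten, Kramer and Geroch showed that $\Sigma$ cannot be empty, and asked how small it can be. We prove the following.
\begin{enumerate}
\item If $d\le 3m/2$, then $\Sigma$ has positive $(m-1)$-dimensional measure. This is optimal, since the measure can be made arbitrarily small.
\item For every $d<2m$, the set $\Sigma$ has positive measure in dimension $m-\lfloor (m+1)/(2m-d+1)\rfloor$.
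\end{enumerate}
When $d=m+1$, smoothness can be weakened to locally finite bending energy. In particular, the energy of a crumpled sheet of paper cannot condense on a set of zero length. The proof shows that the straight leaves of the sheet can focus only along hyperplanes, and counts the hyperplanes needed to enclose a leaf.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A sheet of paper that has been crushed in the hand is covered with sharp points and creases. Some of this damage is forced by geometry. Paper bends easily but hardly stretches, and a smooth unstretched surface is swept out by straight lines, which do not fit into a small container. Elastic theory describes the resulting structures as vertices joined by ridges~\cite{ridge,review}. One would like to know which singularities the geometry makes unavoidable.

The question makes sense for an $m$-dimensional sheet in $\R^d$. If $d\ge 2m$, the sheet can be rolled up smoothly inside any ball~\cite{KW}. If $d<2m$, Venkataramani, Witten, Kramer and Geroch~\cite{VWKG} proved that a smooth isometric immersion of the unit ball keeps some radius straight, so that the image has diameter at least $1$. They asked for the minimal set $\Sigma$ on which smoothness must be given up in order to confine the sheet. Folding along hyperplanes always works, so dimension $m-1$ is enough.

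DiDonna {\it et al.}~\cite{DWVK} took up this question. Starting from a conjecture on flat subsheets, they argued that the defects must have topological dimension at least $2m-d-1$. For paper this bound allows isolated points. Later rigorous work has extended the straight-line theorem to Sobolev immersions with no exceptional set~\cite{Pakzad,LP,JP}, and has estimated the energy of folds and of single cones~\cite{CM,CD}. To our knowledge, the size of $\Sigma$ has remained undetermined.

In this paper we determine it whenever $d\le 3m/2$, a range that contains every hypersurface. Write $\HH^a$ for $a$-dimensional Hausdorff measure. In this range a confined sheet has $\HH^{m-1}(\Sigma)>0$ (Theorem~\ref{thm:main}), and there are confined sheets with $\HH^{m-1}(\Sigma)$ as small as we please (Theorem~\ref{thm:short}). Thus the least possible Hausdorff dimension is that of a fold, even with $\lfloor m/2\rfloor$ extra dimensions to bend into, and no singular set has least measure.

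For all $m<d<2m$ we prove that
\begin{equation} \label{eq:q}
\HH^{m-q}(\Sigma)>0,\qquad q=\left\lfloor \frac{m+1}{2m-d+1}\right\rfloor .
\end{equation}
We also obtain the topological bound proposed in Ref.~\cite{DWVK}. Since $m-q\ge 2m-d$, the Hausdorff dimension always exceeds that bound. The value $d=3m/2$ is a true threshold for the straight-line theorem, which fails above it for singular sets of codimension two (Theorem~\ref{thm:threshold}). For $3m/2<d<2m$ we do not determine the least dimension that permits confinement. We show only that it lies between $m-q$ and $m-1$.

Finally, for hypersurfaces we replace smoothness by finite bending energy, and we bound this energy from below in terms of $\HH^{m-1}(\Sigma)$ (Theorem~\ref{thm:bending}). This gives a conclusion about elastic sheets of small positive thickness (Corollary~\ref{cor:elastic}).

Section~\ref{sec:problem} states the problem and explains the argument, beginning with a two-sheet in three dimensions. Section~\ref{sec:geometry} recalls the differential geometry we need and gives the proofs. Section~\ref{sec:discussion} discusses consequences and open questions. Standard facts about measure and dimension are collected in the Appendix.

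\section{Isometric immersions with singularities} \label{sec:problem}

Throughout, $m\ge2$ and $D^m$ is the closed unit ball in $\R^m$. As in Ref.~\cite{VWKG}, the sheet may pass through itself.

\begin{defn} \label{defn:singular}
A {\em singular isometry} $(\phi,\Sigma)$ consists of a $1$-Lipschitz map $\phi:D^m\to\R^d$ and a closed, nowhere dense set $\Sigma\subset D^m$, such that $\phi$ is a smooth isometric immersion on the {\em regular set} $X=\operatorname{int}D^m\setminus\Sigma$. Its {\em span} $\rho$ is the diameter of $\phi(D^m)$.
\end{defn}

\begin{obs} \label{obs:extend}
If $\HH^{m-1}(\Sigma)=0$, every locally $1$-Lipschitz map on $X$ extends to a $1$-Lipschitz map on $D^m$. Indeed, a segment with ends in $X$ has arbitrarily small translates that lie in $X$, by (A3) of the Appendix. So our bounds on $\HH^{m-1}(\Sigma)$ and $\HH^{m-q}(\Sigma)$ hold even if the sheet may be cut along $\Sigma$.
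\end{obs}

\begin{defn}
We write $x\sim y$ if $|\phi(x)-\phi(y)|=|x-y|$. A point $x$ is {\em anchored} if $x\sim y$ for some $y\in\partial D^m$.
\end{defn}

If the center is anchored, then $\rho\ge1$. A sheet lying in a ball of radius $r<1/2$ therefore has an unanchored point. Our problem is to find how large $\Sigma$ must be for this to happen.

Consider first a surface in $\R^3$. Where it is bent, it is swept out by straight generators. A generator through an unanchored point cannot reach the boundary, so it must stop on $\Sigma$ at both ends. Write a family of generators as $(s,t)\mapsto(s+T(s)t,\,t)$. The spacing between neighbors is $1+T'(s)t$, which vanishes for at most one value of $t$. The family can thus be pinched to a point at one end, as at the tip of a cone. At the other end the spacing is positive, and the end points fill a set of positive length. A similar mechanism underlies a theorem of Caffarelli and Crandall on the eikonal equation~\cite{CC}.

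In higher dimensions the generators become flat leaves of dimension $\nu\ge 2m-d$, which depend on $\mu=m-\nu$ parameters. The spacing becomes the determinant of a $\mu\times\mu$ matrix that varies affinely along the leaf. Where this determinant is not zero, the boundaries of the leaves sweep out a set of dimension $(\nu-1)+\mu=m-1$. To make $\Sigma$ smaller, almost every leaf must be completely enclosed by the zeros of the determinant.

A general determinant can do this easily: a $2\times2$ determinant can vanish on a sphere. Lemma~\ref{lem:commute} shows that the flatness of the sheet forbids such behavior, because the determinant splits into $\mu$ real affine factors. It takes $\nu+1$ hyperplanes to enclose a region of $\R^\nu$, so we need $\mu\ge\nu+1$, which forces $d>3m/2$. When the leaves are enclosed, some wall accounts for at most $\mu/(\nu+1)$ of the factors. That wall sweeps out a set of dimension at least $m-1-\mu/(\nu+1)$, and this gives Eq.~(\ref{eq:q}).

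\section{The geometry of a singular $m$-sheet} \label{sec:geometry}

\subsection{Review of Differential Geometry} \label{sec:review}

In Cartesian coordinates, the second fundamental form of $\phi$ at $x\in X$ is the Hessian $\alpha_x=D^2\phi(x)$. Because the sheet is flat, the Gauss equation reads
\begin{equation} \label{eq:gauss}
\langle\alpha(v_1,v_2),\alpha(v_3,v_4)\rangle=\langle\alpha(v_1,v_4),\alpha(v_3,v_2)\rangle .
\end{equation}
The {\em relative nullity} at $x$ is the subspace $\Delta(x)=\{v:\alpha_x(v,\cdot)=0\}$, and the {\em rank} at $x$ is $m-\dim\Delta(x)$. The rank is lower semicontinuous. We use two classical facts, for which see Lemmas 1 and 4 of Ref.~\cite{VWKG}, or Ref.~\cite{Dajczer}.
\begin{enumerate}
\item[(G1)] $\dim\Delta(x)\ge 2m-d$ at every $x\in X$ (Cartan's lemma).
\item[(G2)] On an open set where the rank is constant, $\Delta$ is smooth and integrable, and its leaves are open subsets of affine subspaces of $\R^m$.
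\end{enumerate}

\subsection{Confinement Theorems} \label{sec:proofs}

We begin with the construction. Call a locally Lipschitz map $F$ {\em length preserving} if $|(F\circ\gamma)'|=|\gamma'|$ almost everywhere, for every Lipschitz curve $\gamma$.

\begin{theorem} \label{thm:short}
Let $d>m$. For any $r>0$ and $\epsilon>0$ there is a length preserving singular isometry $(\phi,\Sigma)$ with image in a ball of radius $r$ and with $\HH^{m-1}(\Sigma)<\epsilon$.
\end{theorem}

We fold the sheet along a cubic grid and round off each fold in one extra dimension. Where folds cross, we replace a small piece of the sheet by a cone. This last step is borrowed from Brehm's extension theorem for piecewise linear isometries~\cite{Brehm}.

\begin{proof}
It is enough to take $d=m+1$. We construct length preserving maps $F_j:\R^j\to\R^j\times\R$, each smooth outside a closed set $\Sigma_j$ of locally finite $\HH^{j-1}$ measure, and numbers $R_1<R_2<\cdots$, with the following property. Here $\hat x_i$ denotes $x$ with its $i$th entry deleted.
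\begin{enumerate}
\item[(P)] If $|x_i|>R_j$, then $F_j(x)$ is $F_{j-1}(\hat x_i)$ with the entry $|x_i|$ inserted in the $i$th place, and $x\in\Sigma_j$ if and only if $\hat x_i\in\Sigma_{j-1}$.
\end{enumerate}
Let $F_0=0$ and $\Sigma_0=\Sigma_1=\emptyset$. For $F_1$, take a smooth unit speed plane curve that comes in along the first axis, makes a loop, and goes back out along that axis. After translating the curve and its parameter, $F_1(x)=(|x|,0)$ for $|x|>R_1$.

Now let $j\ge2$ and $R=R_{j-1}$. On the set $\{\max_i|x_i|>R\}$, define a map $H$ and a set $\Sigma'$ by the rule in (P), using any $i$ with $|x_i|>R$. By (P) for $j-1$, the choice of $i$ does not matter. The map $H$ is length preserving and smooth outside $\Sigma'$. By (A2), bounded parts of $\Sigma'$ have finite $\HH^{j-1}$ measure. Put
$$
e=(1,\ldots,1,0),\qquad a(x)=\langle H(x),e\rangle,\qquad b(x)=|H(x)|^2-|x|^2 .
$$
Near any point, $H$ consists of the entries $|x_i|$ for which $|x_i|>R$, together with one of the earlier maps applied to the remaining coordinates. Those coordinates are bounded. Hence $a$ and $b$ have uniformly bounded local Lipschitz constants, $a=\sum|x_i|+O(1)$, and $b=O(1)$. Along each ray $x=t\omega$, $|\omega|=1$, we have for almost every $t$
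$$
\partial_t a=\sum|\omega_i|+O(1/t),\qquad \partial_t b=O(1/t).
$$
For large $|x|$ define $\kappa=(a+\sqrt{a^2-jb})/j$. This is a root of $b-2\kappa a+j\kappa^2=0$, so
\begin{equation} \label{eq:apex}
|H(x)-\kappa(x)e|=|x| .
\end{equation}
On some region $|x|\ge t_0$, the function $\kappa$ is Lipschitz, is smooth outside $\Sigma'$, and satisfies $\partial_t\kappa\ge1/j$. For large $K$, the level set $S=\{\kappa=K\}$ is therefore a Lipschitz radial graph over the unit sphere, smooth outside $\Sigma'$. By (A1) we can choose $K$ so that $\HH^{j-2}(S\cap\Sigma')<\infty$.

Let $F_j=H$ outside $S$. Inside $S$, let
$$
F_j(\tau p)=Ke+\tau\,(H(p)-Ke),\qquad p\in S,\quad 0\le\tau\le1 .
$$
The two definitions agree on $S$. Along a Lipschitz curve $p$ in $S$, Eq.~(\ref{eq:apex}) gives $|H-Ke|=|p|$. Differentiating gives $\langle H-Ke,\dot H\rangle=\langle p,\dot p\rangle$, and we also have $|\dot H|=|\dot p|$. Consequently
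$$
|\dot\tau(H-Ke)+\tau\dot H|^2=|\dot\tau p+\tau\dot p|^2 ,
$$
so $F_j$ is length preserving. Let $\Sigma_j$ consist of $S$, the origin, the cone from the origin over $S\cap\Sigma'$, and the part of $\Sigma'$ outside $S$. It has locally finite $\HH^{j-1}$ measure by (A2), and $F_j$ is smooth outside it. Any $R_j>\max_S|p|$ completes the induction.

Next take $\ell>2R_m$. For $v\in\mathbb{Z}^m$, let $T_v$ be the isometry of $\R^{m+1}$ that replaces $y_i$ by $\ell-y_i$ for each odd $v_i$. On the cube $\ell v+[-\ell/2,\ell/2]^m$ set
$$
\Phi(x)=T_vF_m(x-\ell v).
$$
By (P), the formulas for adjacent cubes agree in a neighborhood of their common face. So $\Phi$ is length preserving on $\R^m$, and $|\Phi|\le C\ell$, where $C$ denotes constants independent of $\ell$. Let $\sigma_j=\HH^{j-1}(\Sigma_j\cap[-\ell/2,\ell/2]^j)$. Then $\sigma_1=0$, and (P) gives $\sigma_j\le C+C\ell\sigma_{j-1}$. Thus each cube contains singular measure $\sigma_m\le C\ell^{m-2}$.

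Finally, put $\phi(x)=(\beta/\ell)\,\Phi(\ell x/\beta)$, with $\beta=\min(1,r/C)$. Then $|\phi|\le r$. At most $C\beta^{-m}$ cubes meet $D^m$, so
$$
\HH^{m-1}(\Sigma)\le C\beta^{-m}(\beta/\ell)^{m-1}\ell^{m-2}=\frac{C}{\beta\ell}.
$$
This is less than $\epsilon$ when $\ell$ is large.
\end{proof}

Our main result says that the measure in Theorem~\ref{thm:short} cannot be zero when $d\le 3m/2$.

\begin{theorem} \label{thm:main}
Let $m<d<2m$, and let $q$ be as in Eq.~(\ref{eq:q}). Let $(\phi,\Sigma)$ be a singular isometry with an unanchored point, as is the case if $\rho<1$. Then:
\begin{enumerate}
\item Either $\HH^{m-1}(\Sigma)>0$, or $\Sigma$ contains a smooth embedded submanifold of dimension $m-q$. In both cases $\HH^{m-q}(\Sigma)>0$.
\item If $d\le3m/2$, then $\HH^{m-1}(\Sigma)>0$.
\item The topological dimension of $\Sigma$ is at least $2m-d-1$.
\end{enumerate}
\end{theorem}

The proof rests on three lemmas. The first is a form of Lemmas 6 and 7 of Ref.~\cite{VWKG}. It uses only that $\phi$ is $1$-Lipschitz and has an isometric differential at each point of $X$. For $x\in X$ let $K(x)=\{y\in D^m:y\sim x\}$, and let $\mathcal G$ be the set of unanchored points of $X$.

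\begin{lemma} \label{lem:taut}
\begin{enumerate}
\item For $x\in X$, the set $K(x)$ is compact and convex, and $\phi$ restricts to an affine isometry on it.
\item The set $\mathcal G$ is open. It is nonempty if some point of $D^m$ is unanchored.
\item If $x\in\mathcal G$, then $K(x)\subset\operatorname{int}D^m$ and $K(x)\cap X\subset\mathcal G$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $y\sim z$, equality in the triangle inequality makes $\phi$ affine on $[y,z]$. So for $x\in X$, we have $y\sim x$ if and only if $\phi(y)=\phi(x)+D\phi(x)(y-x)$. Any two points $y,z$ of $K(x)$ therefore satisfy $y\sim z$, and then $[y,z]\subset K(x)$. This proves the first statement.

The anchored points form a closed set, because $\partial D^m$ is compact. As $X$ is open and dense, the second statement follows.

If $x\in\mathcal G$, then $K(x)$ misses $\partial D^m$ by definition. Suppose that $y\in K(x)\cap X$ and $y\sim z\in\partial D^m$. Then $x$ and $z$ both lie in $K(y)$, so $x\sim z$, a contradiction.
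\end{proof}

The second lemma is algebraic. Akivis and Goldberg~\cite{AG} showed that focal sets split into hyperplanes under genericity assumptions on the second fundamental form. For flat sheets no such assumption is needed, and the hyperplanes are real. The commutation argument is the one that shows that the center of a form of degree at least three is commutative~\cite{Harrison}.

\begin{lemma} \label{lem:commute}
Let $\alpha:\R^\mu\times\R^\mu\to\R^d$ be a symmetric bilinear map that satisfies Eq.~(\ref{eq:gauss}) and has trivial kernel. Then the linear maps $C$ of $\R^\mu$ with
\begin{equation} \label{eq:center}
\alpha(Cv,w)=\alpha(v,Cw)\quad\text{for all }v,w
\end{equation}
are simultaneously diagonalizable over $\R$.
\end{lemma}

\begin{proof}
By Eq.~(\ref{eq:gauss}), the form $Q(v_1,v_2,v_3,v_4)=\langle\alpha(v_1,v_2),\alpha(v_3,v_4)\rangle$ is symmetric in all four arguments. A map satisfying Eq.~(\ref{eq:center}) can therefore be moved from any argument of $Q$ to any other. For two such maps,
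\begin{align*}
Q(CC'v_1,v_2,v_3,v_4)&=Q(C'v_1,Cv_2,v_3,v_4)=Q(v_1,Cv_2,C'v_3,v_4)\\
&=Q(Cv_1,v_2,C'v_3,v_4)=Q(C'Cv_1,v_2,v_3,v_4).
\end{align*}
Let $e_i$ be a basis of $\R^\mu$, and put $g(v,w)=\sum_iQ(v,e_i,w,e_i)$. Since $g(v,v)=\sum_i|\alpha(v,e_i)|^2$ and the kernel is trivial, $g$ is an inner product. Each $C$ is self-adjoint for $g$, and the computation above gives $CC'=C'C$. Commuting self-adjoint maps have a common real eigenbasis.
\end{proof}

Suppose now that $\mathcal G\ne\emptyset$. Let $\mu$ be the largest rank attained on $\mathcal G$, and let $U\subset\mathcal G$ be the open set where it is attained. Put $\nu=m-\mu$, so that $\nu\ge2m-d\ge1$ by (G1).

Choose Cartesian coordinates $(s,t)\in\R^\mu\times\R^\nu$, centered at a point of $U$ at which $\Delta=\{0\}\times\R^\nu$. For $s$ in a small open ball $N$, we have $(s,0)\in U$ and
$$
\Delta(s,0)=\{(T(s)t,\,t):t\in\R^\nu\},
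$$
where $T(s):\R^\nu\to\R^\mu$ is linear and depends smoothly on $s$. On all of $N\times\R^\nu$ define
$$
\Psi(s,t)=(s+T(s)t,\;t),\qquad J(s,t)=I+C(s,t),\qquad C(s,t)v=(\partial_vT(s))\,t .
$$
The $\mu\times\mu$ matrix $C(s,t)$ is linear in $t$, and $\ker D\Psi=\ker J\times\{0\}$. Let $W_s$ be the component of $0$ in the open set $\{t:\Psi(s,t)\in U\}$. When $\mu=0$, we take $N$ to be a point.

\begin{lemma} \label{lem:leaf}
For every $s\in N$:
\begin{enumerate}
\item $W_s$ is bounded, and $\Psi(s,t)\in\Sigma$ for all $t\in\partial W_s$.
\item $J(s,t)$ is invertible for all $t\in W_s$.
\item The matrices $C(s,t)$, $t\in\R^\nu$, are simultaneously diagonalizable over $\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set of $t\in W_s$ with $\Delta(\Psi(s,t))=\Delta(s,0)$ is relatively closed by continuity, and open by (G2). So it is all of $W_s$. It follows that $D\phi\circ\Psi$ has zero derivative in $t$, and hence
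\begin{equation} \label{eq:const}
D\phi(\Psi(s,t))=D\phi(s,0),\qquad t\in W_s .
\end{equation}
Thus $\phi$ is an affine isometry on $\Psi(s,W_s)$, and the closure of this set lies in $K((s,0))$. In particular, $W_s$ is bounded.

The set $\{(s,t):t\in W_s\}$ is open, since a path from $0$ to $t$ in $W_s$ is still mapped into $U$ after a small change of $s$. We may therefore differentiate Eq.~(\ref{eq:const}) with respect to $s$. Identifying $\R^\mu$ with $\R^\mu\times\{0\}$, we obtain
\begin{equation} \label{eq:transport}
\alpha_{\Psi(s,t)}(J(s,t)v,\,w)=\alpha_{(s,0)}(v,w),\qquad v\in\R^\mu,\ w\in\R^m .
\end{equation}
Since $\R^\mu$ is complementary to $\Delta(s,0)$, the right side is a nonzero function of $w$ whenever $v\ne0$. This proves the second statement.

Let $t\in\partial W_s$ and $y=\Psi(s,t)$. By Lemma~\ref{lem:taut}, $y$ is an interior point of $D^m$. If $y\notin\Sigma$, the same lemma gives $y\in\mathcal G$. Equation~(\ref{eq:transport}) then holds at $y$ by continuity, and shows that the rank at $y$ is at least $\mu$. So $y\in U$, which is impossible for a boundary point of the component $W_s$. This proves the first statement.

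Finally, put $w=J(s,t)v'$ in Eq.~(\ref{eq:transport}). The left side is then symmetric in $v$ and $v'$. Hence $C(s,t)$ satisfies Eq.~(\ref{eq:center}) for the restriction of $\alpha_{(s,0)}$ to $\R^\mu$. This holds for small $t$, and by linearity for all $t$. The restriction has trivial kernel, so Lemma~\ref{lem:commute} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:taut}, $\mathcal G\neq\emptyset$, so we may use the notation above. The set $\Sigma$ contains an affine copy of $\partial W_s$, which has topological dimension $\nu-1\ge2m-d-1$ by (A4). This is the third statement. The second statement is a case of the first, because $q=1$ exactly when $d\le3m/2$. To prove the first, assume that $\HH^{m-1}(\Sigma)=0$.

{\it Step 1: the determinant factors.} Choose $(s_*,t_*)$ so that $C(s_*,t_*)$ has the largest possible number of distinct eigenvalues. For $s$ near $s_*$, the matrix $C(s,t_*)$ has the same number. Its spectral projections $P_j(s)$ are therefore smooth, with constant ranks $c_j$. Replace $N$ by a small ball about $s_*$.

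Each $C(s,t)$ is a multiple of the identity on the range of $P_j(s)$. Otherwise, by Lemma~\ref{lem:leaf}, the matrix $C(s,t_*+\delta t)$ would have more eigenvalues for small $\delta\neq0$. So
$$
J(s,t)=\sum_j\bigl(1+\lambda_j(s,t)\bigr)P_j(s),\qquad \sum_jc_j=\mu .
$$
The $\lambda_j$ are smooth, and for each $s$ they are distinct linear functions of $t$. Define the convex open set
$$
\Pi_s=\{t\in\R^\nu:1+\lambda_j(s,t)>0\text{ for all }j\}.
$$
Since $W_s$ is connected, contains $0$, and has $J$ invertible on it, we have $W_s\subset\Pi_s$.

{\it Step 2: almost every leaf fills $\Pi_s$.} Let $Z=\{(s,t):t\in\Pi_s,\ \Psi(s,t)\in\Sigma\}$. The map $\Psi$ is a local diffeomorphism at each point of $Z$, so $\HH^{m-1}(Z)=0$. By (A1), for almost every $s\in N$ the slice $Z_s$ has $\HH^{\nu-1}(Z_s)=0$. Call such an $s$ good.

For good $s$, the set $\Pi_s\setminus Z_s$ is connected and dense in $\Pi_s$, by (A3). The nonempty subset $W_s$ is open, and it is relatively closed by Lemma~\ref{lem:leaf}. Hence $W_s=\Pi_s\setminus Z_s$. It follows that $\Pi_s$ is bounded and that $\partial\Pi_s\subset\partial W_s$. Therefore
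\begin{equation} \label{eq:walls}
\Psi(s,\partial\Pi_s)\subset\Sigma\qquad\text{for every good }s .
\end{equation}

{\it Step 3: one wall sweeps out a large set.} Fix a good $s_0$. The bounded polyhedron $\Pi_{s_0}$ has at least $\nu+1$ facets, and they lie in hyperplanes $\{1+\lambda_j=0\}$ with different indices $j$. For one of these indices, $c_j\le\mu/(\nu+1)$. Take $t_0$ in the relative interior of that facet. Then $1+\lambda_i(s_0,t_0)>0$ for $i\ne j$, because distinct functions $\lambda_i$ define distinct hyperplanes.

Near $(s_0,t_0)$, the equation $1+\lambda_j(s,t)=0$ defines a smooth hypersurface $M$ of $N\times\R^\nu$, on which $t\in\partial\Pi_s$. Since $\partial_t\lambda_j\ne0$, the projection of $M$ to $N$ is a submersion. The points of $M$ with good $s$ are therefore dense in $M$. By Eq.~(\ref{eq:walls}), and because $\Sigma$ is closed, $\Psi(M)\subset\Sigma$.

The kernel of $D\Psi(s_0,t_0)$ has dimension $c_j$. So the differential of $\Psi|_M$ at this point has rank at least
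$$
m-1-c_j\ \ge\ m-1-\left\lfloor\frac{m-\nu}{\nu+1}\right\rfloor=m-\left\lfloor\frac{m+1}{\nu+1}\right\rfloor\ \ge\ m-q .
$$
Hence $\Psi$ embeds some $(m-q)$-dimensional submanifold of $M$ into $\Sigma$.
\end{proof}

The next theorem shows that enclosed leaves do occur as soon as the count allows them.

\begin{theorem} \label{thm:threshold}
If $d>3m/2$, there is a singular isometry with $\HH^{m-2}(\Sigma)<\infty$ whose center is not anchored.
\end{theorem}

\begin{proof}
Let $\Gamma:\mathbb C\to\R^3$ be the standard cone
$$
\Gamma(\tau e^{i\theta})=\tfrac{\tau}{2}\,(\cos2\theta,\ \sin2\theta,\ \sqrt3).
$$
It is a smooth isometric immersion away from $0$. For $\zeta=\tau e^{i\theta}$ and $\zeta'=\tau'e^{i\theta'}$, a direct computation gives
$$
|\zeta-\zeta'|^2-|\Gamma(\zeta)-\Gamma(\zeta')|^2=\tau\tau'\,(1-\cos(\theta-\theta'))^2 .
$$
So $\Gamma$ is $1$-Lipschitz, and it preserves the distance between two points only if they lie on a common ray from $0$.

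Let $l=\lfloor m/2\rfloor$, and map $z\in\mathbb C^l$ to $(\Gamma(z_1),\ldots,\Gamma(z_l))\in\R^{3l}$. After a rotation of $\R^{3l}$, this map has the form $(f(z),h(z))\in\R^{3l-1}\times\R$, where $h(z)=\gamma\sum_j|z_j|$ and $\gamma=\sqrt{3/(4l)}$.

If $m=2l$, put $\phi=(f,\cos h,\sin h)\in\R^{3l+1}$. The singular set is $\bigcup_j\{z_j=0\}$. Since $h(z)>0$ for $z\ne0$, and a chord of a circle is shorter than its arc, no $z\ne0$ satisfies $z\sim0$.

If $m=2l+1$, put
$$
\phi(z,w)=\bigl(f(z),\ \Gamma(h(z)-\gamma/2+iw)\bigr)\in\R^{3l+2}.
$$
The singular set is the union of $\bigcup_j\{z_j=0\}$ and $\{w=0,\ h=\gamma/2\}$. If $(z,w)\sim0$, then $h(z)-\gamma/2+iw$ lies on the ray through $-\gamma/2$. This forces $w=0$ and $|z|\le1/2$.

In each case the target dimension is the least integer above $3m/2$.
\end{proof}

For $3m/2<d\le(5m+1)/3$ we have $q=2$. So in this range too, no larger dimension can replace $m-q$ in Theorem~\ref{thm:main}. The sheets just constructed have an unanchored center, but we do not claim that they are confined.

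\subsection{Hypersurfaces of Finite Bending Energy} \label{sec:elastic}

In this section $d=m+1$. We weaken Definition~\ref{defn:singular} by requiring only that $\phi\in W^{2,2}_{\rm loc}(X)$, with $D\phi^TD\phi=I$ almost everywhere. Let $\mathcal B$ be the {\em bent set}, consisting of the points of $X$ that have no neighborhood on which $D\phi$ is constant.

We use a theorem of Pakzad~\cite{Pakzad} and of Liu and Pakzad~\cite{LP}. It states that a $W^{2,2}$ isometric immersion of a bounded Lipschitz domain $\Omega\subset\R^m$ into $\R^{m+1}$ is $C^1$. Moreover, for each $x\in\Omega$, either its gradient is constant near $x$, or there is a unique hyperplane $P\ni x$ such that the gradient is constant on the component of $x$ in $P\cap\Omega$. We apply this to domains that exhaust each component of $X$. It follows that $\phi\in C^1(X)$, so Lemma~\ref{lem:taut} still holds. It also follows that each $x\in\mathcal B$ lies in a hyperplane $P_x$ such that $D\phi$ is constant on the component $L_x$ of $x$ in $P_x\cap X$.

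\begin{theorem} \label{thm:bending}
Let $(\phi,\Sigma)$ be as above, and put $\Lambda=\HH^{m-1}(\Sigma)$. There are constants $C,c>0$, depending only on $m$, such that:
\begin{enumerate}
\item The volume of $\mathcal B\cap\mathcal G$ is at most $C\rho\Lambda$.
\item If $\rho<1$, then $\Lambda>0$.
\item If $\rho\le c$ and $\Lambda\le c/\rho$, then $\displaystyle\Lambda\int_X|D^2\phi|^2\ge c\,\rho^{-3}$.
\end{enumerate}
\end{theorem}

We first make the planar argument of Section~\ref{sec:problem} quantitative.

\begin{lemma} \label{lem:plane}
Let $S\subset\R^2$ be compact. Consider a family of pairwise disjoint open segments with end points in $S$, slopes in $[-1,1]$, and lengths at most $\rho$. Then every measurable subset of their union has area at most $20\rho\,\HH^1(S)$.
\end{lemma}

\begin{proof}
Fix a vertical line $x=a$. Let $Y$ be the set of heights at which the segments cross it, and let $S_a=S\cap\{|x-a|\le\rho\}$. We show that $Y$ has outer measure at most $10\,\HH^1(S_a)$. Integrating over $a$ then proves the lemma.

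Let $Y_\delta\subset Y$ correspond to the segments that extend at least $\delta$ horizontally on each side of the line. These sets increase to $Y$ as $\delta\to0$, so it suffices to bound $Y_\delta$. Disjointness makes the slope $\sigma(y)$ a $\delta^{-1}$-Lipschitz function on $Y_\delta$. Extend it to a Lipschitz function on $\R$. Up to a null set, $Y_\delta$ is the union of the part $Y^+$ where $\sigma'\ge0$ and the part $Y^-$ where $\sigma'\le0$.

Cover $S_a$ by squares $Q_i$ with horizontal and vertical sides $0<d_i\le\delta/2$, such that $\sum d_i\le\HH^1(S_a)+\epsilon$. Let $Y_i\subset Y^+$ correspond to the segments whose right end lies in $Q_i$, and suppose $Y_i\ne\emptyset$. Let $x=a_i$ be the vertical line at distance $d_i$ to the left of $Q_i$. Then $a_i\ge a$, and these segments cross it at the heights
$$
f(y)=y+(a_i-a)\,\sigma(y),
$$
which lie in an interval of length $5d_i$. The segments are disjoint, so $f$ is nondecreasing on $\overline{Y_i}$. It thus takes only countably many values more than once there. Also $f'\ge1$ on $Y_i$. The area formula, applied on $\overline{Y_i}\cap\{f'\ge1\}$, shows that $Y_i$ has outer measure at most $5d_i$.

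Now sum over $i$ and let $\epsilon\to0$. The set $Y^-$ is treated in the same way, using left ends.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bending}]
We first check that distinct sets $L_x$ and $L_y$ are disjoint. If they share a point $w$, then $P_x\ne P_y$, and the convex set $K(w)$ contains both of them. So $K(w)$ contains a ball about $w$. It also contains a neighborhood of $x$ in $P_x$, and hence by convexity a ball about $x$. Then $\phi$ is affine near $x$, which contradicts $x\in\mathcal B$. Disjointness implies in turn that $P_x$ depends continuously on $x\in\mathcal B$.

For $x\in\mathcal B\cap\mathcal G$ we have $L_x\subset K(x)$. By Lemma~\ref{lem:taut}, $L_x$ has diameter at most $\rho$, and its boundary in $P_x$ lies in $\Sigma$. Let $E_i$ be the Borel set of those $x\in\mathcal B\cap\mathcal G$ for which the $i$th component of the normal to $P_x$ is largest in absolute value. Fix $j\ne i$, and slice $\R^m$ by planes parallel to $e_j$ and $e_i$. In each such plane $P$, the sets $L_x$ with $x\in E_i$ cut out segments that satisfy the hypotheses of Lemma~\ref{lem:plane}, with $S=\Sigma\cap P$. By Fubini's theorem and (A1), $E_i$ has volume at most $C\rho\Lambda$. This proves the first statement.

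Suppose that $\rho<1$ and $\Lambda=0$. Then $\mathcal G\ne\emptyset$, and $D^2\phi=0$ almost everywhere on $\mathcal G$ by the first statement. So $\phi$ is affine on a component $\mathcal G_0$ of $\mathcal G$, and $\overline{\mathcal G_0}\subset K(x)$ for $x\in\mathcal G_0$. Lemma~\ref{lem:taut} gives $\partial\mathcal G_0\subset\Sigma$, which contradicts (A3). This proves the second statement.

For the third, let $Q$ be the cube of side $1/\sqrt m$ centered at the origin. If $\rho$ is small, no point of $Q$ is anchored, and $Q$ contains at least $c_1/\rho$ disjoint open slabs of thickness $2\rho$ normal to $e_1$. Consider the segments parallel to $e_1$ that cross one slab. Those that meet $\Sigma$ have total cross section at most the $\HH^{m-1}$ measure of the part of $\Sigma$ in that slab. Almost every other segment is mapped to a unit speed curve of length $2\rho$ whose ends are at most $\rho$ apart. Along it, $\int|\partial_1^2\phi|\ge1/2$. Summing over the slabs,
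$$
\int_{\mathcal B\cap\mathcal G}|D^2\phi|\ \ge\ \frac{c_2}{\rho}-\Lambda\ \ge\ \frac{c_2}{2\rho},
$$
provided $c\le c_2/2$. The Cauchy--Schwarz inequality and the first statement complete the proof.
\end{proof}

\begin{rem}
The first estimate is sharp up to the constant. Before rescaling, the sheet of Theorem~\ref{thm:short} has span $O(\ell)$. Each of its cubes contains singular measure $O(\ell^{m-2})$ and bent volume of order $\ell^{m-1}$.
\end{rem}

An elastic sheet of thickness $h$ may stretch, at a cost. Its energy in a region $\Omega$ is
$$
E_h(u,\Omega)=\int_{\Omega\cap D^m}|Du^TDu-I|^2+h^2|D^2u|^2 .
$$
Smooth bending costs an energy of order $h^2$. The points where the cost is of higher order cannot form a small set.

\begin{cor} \label{cor:elastic}
Let $h_j\to0$, and let $u_j\in W^{2,2}(\operatorname{int}D^m,\R^{m+1})$ take values in a fixed ball of radius $r<1/2$. Let $\Sigma$ be the set of $x\in D^m$ such that
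$$
\limsup_{j\to\infty}h_j^{-2}E_{h_j}(u_j,\Omega)=\infty
$$
for every neighborhood $\Omega$ of $x$. Then $\HH^{m-1}(\Sigma)>0$.
\end{cor}

\begin{proof}
The set $\Sigma$ is closed. Suppose that $\HH^{m-1}(\Sigma)=0$. On compact subsets of $X$, the $u_j$ are bounded in $W^{2,2}$, and their strains tend to zero in $L^2$. A subsequence converges weakly in $W^{2,2}_{\rm loc}(X)$ and strongly in $W^{1,2}_{\rm loc}(X)$. The limit is an isometric immersion with values in the closed ball. By Observation~\ref{obs:extend} it extends to a $1$-Lipschitz map with $\rho\le2r<1$. This contradicts Theorem~\ref{thm:bending}.
\end{proof}

\section{Discussion} \label{sec:discussion}

Theorems~\ref{thm:short} and~\ref{thm:main} answer the question of Ref.~\cite{VWKG} for $d\le3m/2$. A single leaf only requires enough singular points to surround it, and this is the origin of the topological dimension $2m-d-1$. But leaves come in families, and flatness allows a family too few focal hyperplanes to close off its ends. For this reason the Hausdorff dimension does not fall by one with each added ambient dimension. It stays at $m-1$ until $d$ passes $3m/2$.

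The obstruction is local. After rescaling, Theorem~\ref{thm:main} applies to every ball in $D^m$ of radius greater than $\rho$, so each such ball meets $\Sigma$ in a set of positive $\HH^{m-q}$ measure. The theorem also strengthens Tompkins' result that a closed flat $m$-manifold has no smooth isometric immersion in $\R^d$ for $d<2m$~\cite{Tompkins}. No such immersion exists even after a closed set of zero $\HH^{m-q}$ measure is removed. By Observation~\ref{obs:extend}, its lift to $\R^m$ would be bounded, and its restriction to a large ball would contradict the theorem.

For real paper, Corollary~\ref{cor:elastic} says that no arrangement of vertices of total length zero can carry all the excess energy, however intricate it may be. No assumption is made on the shape of the sheet, or on its being a minimizer. Theorem~\ref{thm:bending} gives the price of using short creases: the bending energy elsewhere must grow at least as the inverse of their total length. When $d>m+1$, our set $\Sigma$ counts every failure of smoothness, including failures that cost little energy. Thus Theorem~\ref{thm:main} does not conflict with the point-like concentration of energy seen numerically for $3$-sheets in $\R^5$~\cite{DWVK}.

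The main question left open concerns $3m/2<d<2m$. There, Theorem~\ref{thm:threshold} shows that a singular set of codimension two can cut off all straight lines from the center to the boundary. We do not know whether such a set can keep every straight line short. A proof that it cannot would have to be global, since the local obstruction is absent. The first case is a $3$-sheet in $\R^5$, for which the least dimension lies between $1$ and $2$. It would also be interesting to know whether the topological bound $2m-d-1$ is attained, and whether the energy bound of Theorem~\ref{thm:bending} is sharp.

\appendix

\section{Hausdorff measure and dimension}

We normalize $\HH^a$ to agree with Lebesgue measure on $\R^a$, so that $\HH^0$ counts points. An $L$-Lipschitz map multiplies $\HH^a$ by at most $L^a$. We have used the following standard facts.

\begin{enumerate}
\item[(A1)] {\it Eilenberg's inequality} (Ref.~\cite{Federer}, 2.10.25). If $A\subset\R^m$ and $f:A\to\R^k$ is $L$-Lipschitz, then
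$$
\int^*\HH^{a}(A\cap f^{-1}(s))\,ds\le C L^k\,\HH^{a+k}(A).
$$

\item[(A2)] $\HH^{a+1}(A\times[0,L])\le CL\,\HH^a(A)$, as one sees by cutting the product of each covering set with $[0,L]$ into pieces of comparable diameter. In particular, the cone over a bounded set of finite $\HH^a$ measure has finite $\HH^{a+1}$ measure.

\item[(A3)] Let $Z$ be relatively closed in a convex open set $\Pi\subset\R^\nu$, with $\HH^{\nu-1}(Z)=0$. Then $Z$ is empty if $\nu=1$. Otherwise its projection along any direction is Lebesgue null, so almost every line in that direction misses it. Hence every closed segment in $\Pi$ has arbitrarily small translates in $\Pi\setminus Z$, and $\Pi\setminus Z$ is dense and connected. In particular, the boundary of a nonempty bounded open subset of $\R^\nu$ has positive $\HH^{\nu-1}$ measure.

\item[(A4)] The boundary of a nonempty bounded open subset of $\R^\nu$ has topological dimension $\nu-1$ (Ref.~\cite{HW}, Chapter IV).
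\end{enumerate}

\end{document}
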